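\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Isometries and local rigidity of the~pentablock}
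\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every local isometry of the Kobayashi distance of the pentablock extends to a holomorphic or antiholomorphic automorphism, and that the indicatrix at a point determines the orbit of that point. We also show that a holomorphic self-mapping is an automorphism as soon as its boundary values lie in the boundary on a subset of positive measure of the non-Levi-flat face. The boundary points at which a local Alexander theorem holds are determined.
\end{abstract}

\maketitle

\section{Introduction}

The pentablock was introduced by Agler, Lykova and Young \cite{ALY} in connection with a problem of $\mu$-synthesis. It is the domain
$$\PP=\{(z_{12},\tr z,\det z):\ z\in\CC^{2\times 2},\ \|z\|<1\}\subset\CC^3 .$$
They found a four-dimensional group $\cG$ of its automorphisms, and Kosi\'nski \cite{Kos} proved that $\Aut(\PP)=\cG$. The strongest extension of this theorem known to us is due to Su, Tu and Wang \cite{STW}: every proper holomorphic self-mapping of $\PP$ belongs to $\cG$ (see \cite{BSS} for the hexablock). Both results concern holomorphic mappings defined on the whole domain, and both proofs use holomorphic extension past its closure.

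Our purpose is to strengthen these results in two directions. First we drop holomorphy. Any mapping of a subdomain of $\PP$ into $\PP$ which locally preserves the Kobayashi distance is, up to complex conjugation, the restriction of an element of $\cG$ (Theorem~\ref{th:iso}). No smoothness or surjectivity is assumed, and the subdomain may be arbitrarily small. This comes from a pointwise statement, analogous to Royden's theorem on Teichm\"uller space \cite{Roy}: two points have linearly equivalent indicatrices only if they lie in one orbit, and every complex linear equivalence is a unimodular multiple of the derivative of an automorphism (Theorem~\ref{th:roy}). Kobayashi isometries need not be holomorphic or antiholomorphic in general, as the bidisc shows. Positive results for some two-dimensional domains, among them the symmetrised bidisc, may be found in \cite{CZ,Edi1,Edi2,Gup}. We know of none for the pentablock.

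Next we keep holomorphy and drop properness. The smooth part of $\partial\PP$ has a Levi flat face $\partial_2\PP$ and another face $\partial_1\PP$. We prove that a holomorphic self-mapping of $\PP$ belongs to $\cG$ if its boundary values lie in $\partial\PP$ on a subset of $\partial_1\PP$ of positive measure. The result is local (Theorem~\ref{th:bd}) and needs no boundary regularity. It implies that the local theorem of Alexander \cite{Ale} holds at a point of $\partial\PP$ if and only if this point lies in the closures of both faces (Corollary~\ref{cor:alex}). The theorems of \cite{Kos} and \cite{STW} are special cases and are not used in the proofs.

\bigskip

In Section~2 we relate the pentablock to the three-dimensional Lie ball by a birational map. In Section~3 this is used to compute the indicatrices of $\PP$ and to find its isometries. Section~4 deals with boundary values.

\bigskip

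We write $\DD$ for the unit disc and $\TT$ for its boundary. The symbols $\|\cdot\|$ and $\|\cdot\|_1$ denote the operator norm and the trace norm of a matrix. Points of $\CC^3$ are written $z=(a,s,p)$ and tangent vectors $X=(X_a,X_s,X_p)$.

\section{Geometry of the pentablock}

\subsection{The Hartogs structure and the group $\cG$}
Let $\GG_2=\{(\lambda_1+\lambda_2,\lambda_1\lambda_2):\lambda_1,\lambda_2\in\DD\}$ be the symmetrised bidisc and let $\Sigma=\{(2\lambda,\lambda^2):\lambda\in\DD\}$. For $(s,p)=(\lambda_1+\lambda_2,\lambda_1\lambda_2)\in\overline{\GG}_2$ put
$$r_\pm(s,p)=\tfrac12|1-\bar\lambda_2\lambda_1|\pm\tfrac12\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)},\qquad d=\tfrac14s^2-p .$$
By \cite[Theorem~1.1]{ALY},
$$\PP=\{(a,s,p)\in\CC\times\GG_2:\ |a|<r_+(s,p)\}.$$
Expanding the squares gives
\begin{equation}\label{eq:r}
r_+r_-=|d|,\qquad r_+^2+r_-^2=1+|p|^2-\tfrac12|s|^2 .
\end{equation}
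We have $r_-=r_+$ on $\partial\GG_2$ and $0\le r_-<r_+$ on $\GG_2$. In particular $r_+$ is real analytic on $\GG_2$.

The group $\cG\subset\Aut(\PP)$ constructed in \cite{ALY} consists of the mappings
\begin{multline*}
f_{\omega,\nu}(a,\lambda_1+\lambda_2,\lambda_1\lambda_2)=\\
\left(\frac{\omega(1-|b|^2)a}{(1-\bar b\lambda_1)(1-\bar b\lambda_2)},\ \nu(\lambda_1)+\nu(\lambda_2),\ \nu(\lambda_1)\nu(\lambda_2)\right),
\end{multline*}
where $\omega\in\TT$, $\nu\in\Aut(\DD)$ and $b=\nu^{-1}(0)$. Let $\cG^\pm$ be the group generated by $\cG$ and the conjugation $z\mapsto\bar z$, which also preserves $\PP$.

One can choose $\nu$ with $\nu(\lambda_1)=-\nu(\lambda_2)\geq0$, and $r_+(0,p)=1$. So every orbit of $\cG$ contains a point
\begin{equation}\label{eq:normal}
(a,0,-c),\qquad 0\le a,c<1 .
\end{equation}
The function $\chi=r_-/r_+=|d|/r_+^2$ depends only on the Poincar\'e distance between $\lambda_1$ and $\lambda_2$, so it is $\cG^\pm$-invariant. It is smooth where $d\ne0$, and $\chi(a,0,p)=|p|$.

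\subsection{The pentablock and the Lie ball}
We realize the Lie ball as the set $\cS$ of symmetric matrices
$$Z=\begin{pmatrix}A&C\\C&B\end{pmatrix},\qquad \|Z\|<1 .$$
For any symmetric $Z$ put
$$\Pi(Z)=(A,\,2C,\,C^2-AB),\qquad \rho(Z)=\det(I-Z^*Z).$$
Interchanging the columns of $Z$ shows that $\Pi(\cS)\subset\PP$. The map $\Pi$ sends $\{A\ne0\}$ biholomorphically onto $\{a\neq0\}$. Its inverse there is given by $A=a$, $B=d/a$, $C=s/2$. The next computation goes back to \cite{ALY}.

\begin{lemma}\label{lem:lie}
Let $a\ne0$, $(s,p)\in\overline{\GG}_2$ and $Z=\Pi^{-1}(a,s,p)$. Then
\begin{equation}\label{eq:rho}
\rho(Z)=|a|^{-2}(r_+^2-|a|^2)(|a|^2-r_-^2).
\end{equation}
Moreover, $Z\in\cS$ if and only if $r_-<|a|<r_+$.
\end{lemma}

\begin{proof}
We have $\rho(Z)=1+|p|^2-|A|^2-|B|^2-2|C|^2$, so \eqref{eq:rho} follows from \eqref{eq:r}. The product of the singular values of $Z$ is $|p|\le1$. Hence both are less than $1$ exactly when $\rho(Z)>0$.
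\end{proof}

Define $\Phi:\DD\times\cS\to\PP$ by $\Phi(\sigma,Z)=(\sigma A,2C,C^2-AB)$. We shall lift analytic discs through $\Phi$ by means of outer functions. Outer factors of the first coordinate have been used for interpolation in $\PP$ before, see \cite{MPP}.

\begin{lemma}\label{lem:lift}
Let $f$ be holomorphic near $\overline\DD$ with values in $\PP$. Then $f=\Phi\circ(\sigma,Z)$ on $\DD$ for a holomorphic $(\sigma,Z):\DD\to\DD\times\cS$ with $A(0)>0$.
\end{lemma}

\begin{proof}
Write $f=(a,s,p)$. Let $A$ be the outer function with $A(0)>0$ and
$$|A|=\tfrac12\bigl(\max\{|a|,r_-(s,p)\}+r_+(s,p)\bigr)\quad\text{on }\TT .$$
Both $A$ and $1/A$ are bounded, so $\sigma=a/A$ and $Z=\Pi^{-1}(A,s,p)$ are bounded and holomorphic. By Lemma~\ref{lem:lie} and compactness, $|\sigma|$ and $\|Z\|$ are bounded by a constant less than $1$ almost everywhere on $\TT$. The same bound then holds in $\DD$.
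\end{proof}

\subsection{The boundary}
As in \cite{Kos}, we distinguish two faces of $\partial\PP$:
\begin{align*}
\partial_1\PP&=\{(a,s,p):\ (s,p)\in\GG_2,\ |a|=r_+\},\\
\partial_2\PP&=\{(a,\lambda_1+\lambda_2,\lambda_1\lambda_2):\ |\lambda_1|=1>|\lambda_2|,\ |a|<r_+\}.
\end{align*}
They are real analytic hypersurfaces. Their closures meet along the \emph{edge}
$$\mathcal E=\{(a,s,p):\ (s,p)\in\partial\GG_2,\ |a|=r_+\}.$$
Note that $\partial\PP\setminus\partial_1\PP\subset\CC\times\partial\GG_2$. By Lemma~\ref{lem:lie}, near any point of $\partial_1\PP$ the map $\Pi^{-1}$ is a biholomorphism which identifies $\PP$ with $\cS$. It sends that point to a matrix with singular values $1$ and $|p|<1$.

Consider the following quadratic forms on the tangent spaces of $\CC^3$ and $\CC^2$:
\begin{align*}
Q(z;X)&=\tfrac14(aX_s-sX_a)^2+aX_aX_p-pX_a^2,\\
Q^0((s,p);X)&=X_p^2-sX_sX_p+pX_s^2 .
\end{align*}
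Differentiating $B=d/a$, we obtain
\begin{equation}\label{eq:Q}
Q(\Pi(Z);\Pi'(Z)Y)=-A^2\det Y
\end{equation}
for every symmetric matrix $Y$. Thus $Q$ is nondegenerate where $a\neq0$.

\begin{lemma}\label{lem:discs}
{\rm(i)} If $\varphi:\DD\to\overline\PP$ is holomorphic and $\varphi(0)\in\partial_1\PP$, then $\varphi$ maps a neighborhood of $0$ into $\partial_1\PP$ and $Q(\varphi;\varphi')\equiv0$.

{\rm(ii)} If $\psi:\DD\to\overline\GG_2$ is holomorphic and $\psi(0)\in\partial\GG_2$, then $\psi(\DD)\subset\partial\GG_2$ and $Q^0(\psi;\psi')\equiv0$.
\end{lemma}

\begin{proof}
(i) Near $0$ the map $Z=\Pi^{-1}\circ\varphi$ satisfies $\|Z\|\le1=\|Z(0)\|$. Take a unit vector $x$ with $|Z(0)x|=1$. By the maximum principle $Zx$ is constant, so $\|Z\|\equiv1$ and $\det Z'\equiv0$. Now apply \eqref{eq:Q} and the identity principle.

(ii) There is $\lambda\in\TT$ such that $\lambda^2-\lambda\psi_1+\psi_2$ vanishes at $0$. This function is the limit, as $t\searrow1$, of the zero-free functions $t^2\lambda^2-t\lambda\psi_1+\psi_2$. By Hurwitz's theorem it vanishes identically. Hence $\psi(\DD)\subset\partial\GG_2$ and $\psi_2'=\lambda\psi_1'$, which gives $Q^0(\psi;\psi')\equiv 0$.
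\end{proof}

\section{Isometries of $\PP$}

Let $k_\PP$ be the Kobayashi distance. For $z\in\PP$ let $K(z)$ be the closed convex hull of the indicatrix
$$\{f'(0):\ f:\DD\to\PP\text{ holomorphic},\ f(0)=z\}.$$
It is the closed unit ball of the Kobayashi--Busemann metric $\hat\kappa_\PP(z;\cdot)$. The pentablock is hyperconvex \cite{Zap}, hence taut. On a taut domain $\hat\kappa$ is the derivative of the Kobayashi distance \cite{MK,NP}, so
\begin{equation}\label{eq:der}
\lim_{t\to0}\frac{k_\PP(z,z+tX)}{|t|}=\hat\kappa_\PP(z;X).
\end{equation}

\begin{theorem}\label{th:iso}
Let $U\subset\PP$ be a domain and let $F:U\to\PP$ be any mapping. The following conditions are equivalent:
\begin{enumerate}
\item every point of $U$ has a neighborhood on which $F$ preserves $k_\PP$;
\item $F$ is locally bi-Lipschitz, and for almost every $z\in U$ the real differential $dF_z$ maps $K(z)$ onto a positive multiple of $K(F(z))$;
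\item $F$ is the restriction of an element of $\cG^\pm$.
\end{enumerate}
In particular, $\cG^\pm$ is the group of all isometries of $(\PP,k_\PP)$.
\end{theorem}

Edigarian \cite{Edi3} has recently proved that Lempert's theorem holds on $\PP$. So $k_\PP$ may be replaced here by the Carath\'eodory distance or the Lempert function, and $K(z)$ is just the closed indicatrix. Our proof does not depend on this fact. It rests on the following pointwise result.

\begin{theorem}\label{th:roy}
Let $z,z'\in\PP$ and let $L:\CC^3\to\CC^3$ be a real linear map with $L(K(z))=K(z')$. Then:
\begin{enumerate}
\item[(a)] $z$ and $z'$ lie in the same orbit of $\cG$;
\item[(b)] if the first coordinate of $z$ is not $0$, then $L$ is complex linear or antilinear;
\item[(c)] if $L$ is complex linear, then $L=\tau g'(z)$ for some $\tau\in\TT$ and some $g\in\cG$ with $g(z)=z'$.
\end{enumerate}
\end{theorem}

We shall see that $K(z)$ has a torus of corners, and that the orbit of $z$ can be read from the normal cones at these corners. Fix a point $z=(a,0,-c)$ as in \eqref{eq:normal}. Write covectors as $\xi=(\eta,y,w)$, where $\xi(X)=\eta X_a+yX_s-wX_p$, and let
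$$h(\xi)=\max\{\re\xi(X):\ X\in K(z)\}.$$
Put
$$u=a\eta+cw,\qquad N=|y|^2+|uw-y^2|,$$
and for $\max\{a,c\}<A<1$ put
$$\alpha=\frac{1-A^2}A,\qquad\beta=\frac{A^2-c^2}A,\qquad\gamma=\frac{A^2-a^2}A .$$

\begin{proposition}\label{prop:K}
$K(z)$ is the closed convex hull of the union of the sets
$$K_A=\bigl\{(\gamma\tau+a\alpha\Xi_{11},\ 2\sqrt{\alpha\beta}\,\Xi_{12},\ -c\alpha\Xi_{11}-\beta\Xi_{22}):\ \tau\in\overline\DD,\ \Xi\in\overline\cS\bigr\},$$
and
\begin{equation}\label{eq:h}
h(\xi)=\sup_{\max\{a,c\}<A<1}\Bigl(\gamma|\eta|+\sqrt{\alpha^2|u|^2+\beta^2|w|^2+2\alpha\beta N}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The points of $\Phi^{-1}(z)$ with $A>0$ are $(a/A,\diag(A,c/A))$, where $\max\{a,c\}<A<1$. By homogeneity, the closed indicatrix of $\DD\times\cS$ at such a point consists of the vectors
$$\bigl((1-a^2/A^2)\tau,\ J\Xi J\bigr),\qquad J=\diag\bigl(\sqrt{1-A^2},\sqrt{1-c^2/A^2}\bigr),$$
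with $\tau\in\overline\DD$, $\Xi\in\overline\cS$. Its image under $\Phi'$ is $K_A$, so $K_A\subset K(z)$. Conversely, if $f:\DD\to\PP$ is holomorphic and $f(0)=z$, then Lemma~\ref{lem:lift} shows that $tf'(0)$ lies in some $K_A$ for each $t\in(0,1)$. This proves the first claim.

At the point of $K_A$ given by $(\tau,\Xi)$ the value of $\xi$ is
\begin{equation}\label{eq:M}
\gamma\eta\tau+\tr(M\Xi),\qquad M=\begin{pmatrix}\alpha u&\sqrt{\alpha\beta}\,y\\ \sqrt{\alpha\beta}\,y&\beta w\end{pmatrix}.
\end{equation}
By the Takagi factorization, the maximum of its real part is $\gamma|\eta|+\|M\|_1$. Since $\|M\|_1^2=\tr(M^*M)+2|\det M|$, we get \eqref{eq:h}.
\end{proof}

Put
$$h_0=(1-a^2)|\eta|+(1-c^2)|w|,\qquad R=|w|\bigl((1+a^2)|\eta|+(1+c^2)|w|\bigr).$$

\begin{lemma}\label{lem:flat}
We have $h\geq h_0$, and $h(\xi)=h_0(\xi)$ if and only if $2N\le R$.
\end{lemma}

\begin{proof}
Letting $A\to1$ in \eqref{eq:h} gives $h\ge h_0$. Let $\delta=h_0-\gamma|\eta|$. Then $\delta\geq0$, and $h(\xi)=h_0(\xi)$ means that $\|M\|_1\le\delta$ for all $A$. We have
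\begin{align*}
A(\delta-\beta|w|)&=(1-A)\bigl((A+a^2)|\eta|+(A+c^2)|w|\bigr),\\
A(\delta+\beta|w|)&=(1-A)(A+a^2)|\eta|+(1+A)(A-c^2)|w| .
\end{align*}
Multiplying these equalities and collecting terms, we find that
\begin{multline*}
\delta^2-\|M\|_1^2=\alpha\beta(R-2N)+\alpha^2\bigl((a|\eta|+c|w|)^2-|u|^2\bigr)\\
+\frac{(1-A)^2}{A^2}\,|\eta|\bigl((A^2-a^2)h_0+(a-c)^2(1+A)^2|w|\bigr).
\end{multline*}
The last two summands are nonnegative. They are $O((1-A)^2)$ as $A\to1$, while $\alpha\beta/(1-A)\to2(1-c^2)>0$. So the left side is nonnegative for all $A$ exactly when $2N\le R$.
\end{proof}

The \emph{normal cone} at $X\in K(z)$ is $\{\xi:\re\xi(X)=h(\xi)\}$. Its dimension is the dimension of its real span. Let
$$\cT=\{(X_a,0,X_p):\ |X_a|=1-a^2,\ |X_p|=1-c^2\}.$$

\begin{lemma}\label{lem:torus}
The extreme points of $K(z)$ whose normal cone has dimension at least $4$ are exactly the points of $\cT$. The union of their normal cones is $\Lambda=\{\xi:\ 2N\le R\}$.
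\end{lemma}

\begin{proof}
We have $\DD\times\{0\}\times\DD\subset\PP\subset\DD\times\CC\times\DD$. Hence $|X_a|\le1-a^2$ and $|X_p|\le1-c^2$ on $K(z)$, and $K(z)\cap\{X_s=0\}$ is the closed bidisc with distinguished boundary $\cT$.

Let $X\in\cT$. Since $\re\xi(X)\le h_0(\xi)\le h(\xi)$, Lemma~\ref{lem:flat} shows that the normal cone at $X$ is
$$\{\xi:\ \eta X_a\ge0,\ -wX_p\geq0,\ 2N\le R\}.$$
The union of these cones is $\Lambda$. If $w\ne0$, then $2|uw|<R$, so $2N<R$ for all small $y$. Thus the cone has dimension $4$. It also follows that $X$ is the only point of $K(z)$ supported by all of its covectors, so $X$ is extreme.

Conversely, let $X$ be an extreme point. The family $K_A$ extends continuously to the closed interval $\max\{a,c\}\le A\le1$. If $a=c=0$, the limit at $A=0$ is $K_0=\{0\}\times2\overline\DD\times\{0\}$. The union of the extended family is compact and its convex hull is $K(z)$. Therefore $X\in K_A$ for some $A$. There are three cases.

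If $A>0$ and $\alpha\beta=0$, then $X_s=0$. So $X$ is an extreme point of the bidisc, that is, $X\in\cT$.

Suppose that $A>0$ and $\alpha\beta>0$. The complex linear map $\xi\mapsto(\gamma\eta,M)$ given by \eqref{eq:M} is injective, because $\gamma$ and $a$ do not both vanish. Let $X$ correspond to $(\tau,\Xi)$, and write $\Xi=W\diag(t_1,t_2)W^T$ with $W$ unitary and $0\le t_j\le1$. Let $\xi$ be in the normal cone at $X$ and put $M'=W^TMW$. Then
$$\re(\gamma\eta\tau)=\gamma|\eta|,\qquad \re(t_1M'_{11}+t_2M'_{22})=\|M'\|_1\geq|M'_{11}|+|M'_{22}| .$$
The first condition puts $\gamma\eta$ on a fixed real line. The second gives $\tr M'=\|M'\|_1$, so $M'$ is positive semidefinite. Being symmetric, it is real. Thus the normal cone lies in a totally real subspace of $\CC^3$ and has dimension at most $3$.

Finally, let $A=0$, so that $z=0$. Here \eqref{eq:h} gives $h(\xi)\ge\sqrt{|\eta|^2+4|y|^2}$, whereas $\re\xi(X)=\re(yX_s)\le2|y|$. So on the normal cone $\eta=0$ and $y$ lies on a fixed real line. The dimension is again at most $3$.
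\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:roy}]
We may assume that $z=(a,0,-c)$ and $z'=(a',0,-c')$ are as in \eqref{eq:normal}. Objects attached to $z'$ will carry primes. Associate with $\xi'$ the covector $\xi$ such that $\re\xi=\re\xi'\circ L$. By Lemma~\ref{lem:torus}, $L(\cT)=\cT'$, and $\xi\in\Lambda$ if and only if $\xi'\in\Lambda'$.

Step 1. We show that $L$ is diagonal. It maps the convex hull of $\cT$, a bidisc in the plane $\{X_s=0\}$, onto that of $\cT'$. The two-dimensional faces of a bidisc are discs parallel to the axes. So $L$ permutes the two axes of this plane and acts on them by similarities. Dually, $(\eta,w)$ is obtained from $(\eta',w')$ by a permutation and two similarities, and $y=l(y')+\mu(\eta',w')$ with real linear $l$ and $\mu$.

The fibre
$$E(\eta,w)=\{y\in\CC:\ 2N\le R\}$$
of $\Lambda$ is nonempty, compact and symmetric about $0$. Since $E(\eta,w)=l(E'(\eta',w'))+\mu(\eta',w')$, we get $\mu=0$. The fibre is a single point if and only if $w=0$, so the axes are not interchanged. Therefore $L(X)=(L_1X_a,L_2X_s,L_3X_p)$ with real linear $L_j:\CC\to\CC$.

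Step 2. We compare the fibres. Since
$$\bigl(|y-\sqrt{uw}|+|y+\sqrt{uw}|\bigr)^2=2N+2|uw|,$$
the set $E(\eta,w)$ is a filled ellipse with foci $\pm\sqrt{uw}$ and squared semiaxes $(R\pm2|uw|)/4$. Hence, for $x\in\CC$,
$$4\Bigl(\max_{y\in E(\eta,w)}\re(yx)\Bigr)^2=R|x|^2+2\re(uwx^2).$$
Put $\hat\eta=(1-a^2)\eta$, $\hat w=(1-c^2)w$ and
$$m(t)=\frac{1+t^2}{1-t^2},\qquad n(t)=\frac{2t}{1-t^2}.$$
After multiplication by $1-c^2$ the right side above becomes
\begin{multline*}
q(\hat\eta,\hat w,x)=|\hat w|\bigl(m(a)|\hat\eta|+m(c)|\hat w|\bigr)|x|^2\\
+n(a)\re(\hat\eta\hat wx^2)+n(c)\re(\hat w^2x^2).
\end{multline*}
By Step~1, the maps $\hat\eta\mapsto\hat\eta'$ and $\hat w\mapsto\hat w'$ are orthogonal, and
$$q(\hat\eta,\hat w,x)=q'(\hat\eta',\hat w',x'),\qquad\text{where}\quad x'=\sqrt{\frac{1-c^2}{1-c'^2}}\;L_2x .$$
Average this identity over the arguments of $\hat\eta$ and $\hat w$. We see that $|x'|^2=k|x|^2$ for a constant $k>0$, and that $m(a)=km(a')$, $m(c)=km(c')$. Splitting the remaining terms into their odd and even parts in $\hat\eta$, we get
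\begin{equation}\label{eq:phases}
\begin{split}
n(a)\re(\hat\eta\hat wx^2)&=n(a')\re(\hat\eta'\hat w'x'^2),\\
n(c)\re(\hat w^2x^2)&=n(c')\re(\hat w'^2x'^2).
\end{split}
\end{equation}
Maximizing over the arguments gives $n(a)=kn(a')$ and $n(c)=kn(c')$. As $m^2-n^2=1$, it follows that $k=1$, $a=a'$ and $c=c'$. This proves (a).

Step 3. Now each $L_j$ is a rotation or a reflection. If $a>0$, the first identity in \eqref{eq:phases} has the form
$$\cos(\theta_1+2\theta_2+\theta_3)=\cos(\epsilon_1\theta_1+2\epsilon_2\theta_2+\epsilon_3\theta_3+\mathrm{const})$$
for all real $\theta_j$, where $\epsilon_j=\pm1$ is the determinant of $L_j$. So the signs $\epsilon_j$ are equal, which proves (b).

Let $L=\diag(\tau_1,\tau_2,\tau_3)$ be complex linear. By \eqref{eq:phases}, $\tau_2^2=\tau_1\tau_3$ if $a>0$, and $\tau_2^2=\tau_3^2$ if $c>0$. Put $\tau=\tau_2^2/\tau_3$, $\omega=\tau_1/\tau$ and $\epsilon=\tau_3/\tau_2$. Then $L=\tau g$, where $g=\diag(\omega,\epsilon,\epsilon^2)\in\cG$. We have $\omega=1$ if $a>0$ and $\epsilon^2=1$ if $c>0$. So $g$ fixes $z$, and (c) follows.
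\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Clearly (3) implies (1). On compact sets $k_\PP$ is comparable with the Euclidean distance. So (1) implies (2) by Rademacher's theorem and \eqref{eq:der}. Assume (2).

Step 1. By Theorem~\ref{th:roy}(a), $\chi\circ F=\chi$ almost everywhere, hence everywhere. Let $z$ be a point at which the condition in (2) holds and $ad\ne0$. We claim that some element of $\cG^\pm$ has the same value and differential at $z$ as $F$.

By Theorem~\ref{th:roy}, after composing $F$ on both sides with elements of $\cG^\pm$ we may assume that $F(z)=z=(a,0,-c)$ with $a,c>0$, and that $dF_z=t\id$ with $t\in\CC$. Differentiate $\chi\circ F=\chi$ in the directions $(0,0,X_p)$ and recall that $\chi(a,0,p)=|p|$. This gives $\re(tX_p)=\re X_p$ for all $X_p$. So $t=1$, which proves the claim.

Step 2. Thus $dF_z$ is an isometry of the Bergman metric of $\PP$ for almost every $z$. By invariance of domain, $F$ is locally a bi-Lipschitz homeomorphism between open sets, and the differentials of its local inverses are also isometric almost everywhere. Therefore $F$ locally preserves the Bergman distance. By the Myers--Steenrod theorem \cite{MS} it is a smooth local isometry of the Bergman metric. Such a map on a connected manifold is determined by its value and differential at one point, so (3) follows from Step~1.
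\end{proof}

\section{Holomorphic mappings with boundary values in $\partial\PP$}

\begin{definition}
Let $\Omega\subset\PP$ be a domain, $F:\Omega\to\PP$ a holomorphic mapping and $j\in\{1,2\}$. We say that $F$ satisfies $(B_j)$ if there are an open set $U\subset\CC^3$ with $U\cap\PP\subset\Omega$ and a set $E\subset U\cap\partial_j\PP$ of positive surface measure such that at each point of $E$ the mapping $F$ has a nontangential limit lying in $\partial\PP$.
\end{definition}

\begin{theorem}\label{th:bd}
Let $\Omega\subset\PP$ be a domain and let $F:\Omega\to\PP$ be a holomorphic mapping satisfying $(B_1)$. Then $F$ is the restriction of the birational map $\Pi\circ g\circ\Pi^{-1}$ for some $g\in\Aut(\cS)$. Moreover, $F$ is the restriction of an element of $\cG$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Omega$ meets $\{0\}\times\Sigma$, for instance $\Omega=\PP$;
\item[(b)] $F$ satisfies $(B_2)$.
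\end{enumerate}
\end{theorem}

By Fatou's theorem, nontangential limits exist almost everywhere on smooth parts of the boundary. So a holomorphic self-mapping of $\PP$ which is not in $\cG$ sends almost every point of $\partial_1\PP$ into $\PP$. In particular, proper self-mappings belong to $\cG$, which is the theorem of \cite{STW}.

The proof takes boundary values along the analytic discs in $\partial\cS$. This method comes from the theory of bounded symmetric domains, where it was developed by Mok and Tsai \cite{MT,Tsa}. An Alexander theorem for those domains, for maps holomorphic across a smooth boundary point, was proved by Mok and Ng \cite{MN}.

We also need the compact dual of $\cS$. Identify $Z$ with the class of $\hat Z=(1,A,B,C,C^2-AB)$ in the quadric
$$\cQ=\{[T:A:B:C:P]\in\mathbb P^4:\ TP+AB-C^2=0\}.$$
Then $\Pi$ becomes the projection $[T:A:B:C:P]\mapsto[T:A:2C:P]$ from the point $e=[0:0:1:0:0]\in\cQ$. Also $\rho(Z)=\rho(\hat Z,\hat Z)$, where $\rho(\cdot,\cdot)$ is the Hermitian form
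$$|T|^2+|P|^2-|A|^2-|B|^2-2|C|^2 .$$
Each hyperplane section of $\cQ$ is a quadric of rank at least $3$, so it is irreducible and spans its hyperplane. We shall use the holomorphic Liouville theorem \cite{KO,Och} in the following form: \emph{a biholomorphism between domains of the space of symmetric $2\times2$ matrices, whose derivative at each point preserves the cone $\{\det Y=0\}$, is the restriction of a projective automorphism of $\cQ$.}

Let $V$ be a Euclidean ball centered at $Z_0=\diag(1,t_0)$, where $0\le t_0<1$. Put
$$Z(\zeta,w,v)=\frac1{1+v\bar v}\left(\zeta\begin{pmatrix}1&-\bar v\\-\bar v&\bar v^2\end{pmatrix}+wY_v\right),\qquad Y_v=\begin{pmatrix}v^2&v\\v&1\end{pmatrix}.$$
The singular values of this matrix are $|\zeta|$ and $|w|$. Since $t_0<1$, the variables $(\zeta,w,v)$ are real analytic coordinates near $Z_0$. We let them range over small discs $W_1,W_2,W_3$ centered at $1,t_0,0$. In these coordinates $\cS=\{|\zeta|<1\}$.

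Let $f$ be a bounded holomorphic mapping on $V\cap\cS$. Apply Fatou's theorem in $\zeta$ for a countable dense set of $w$, and then Vitali's theorem. It follows that for almost every $(\zeta,v)\in(\TT\cap W_1)\times W_3$ the limit
$$f_{\zeta,v}(w)=\lim_{t\nearrow1}f(Z(t\zeta,w,v))$$
exists locally uniformly in $w\in W_2$.

\begin{lemma}\label{lem:fatou}
Let $f:V\cap\cS\to\CC^k$ be bounded and holomorphic. Let $\Gamma$ be a set of positive measure of pairs $(\zeta,v)$ for which $f_{\zeta,v}$ exists.

{\rm(i)} Let $q(z;X)$ be a polynomial, homogeneous in $X$. If $q(f_{\zeta,v};f_{\zeta,v}')\equiv0$ for all $(\zeta,v)\in\Gamma$, then $q(f(Z);f'(Z)Y)=0$ whenever $Z\in V\cap\cS$ and $\det Y=0$.

{\rm(ii)} Suppose that $f$ takes values in a domain $D$, and that for every $(\zeta,v)\in\Gamma$ the disc $f_{\zeta,v}$ maps a nonempty open set into $\partial D$. Then $\rank f'\geq2$ at some point.
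\end{lemma}

\begin{proof}
(i) Let $H(Z,v)=q(f(Z);f'(Z)Y_v)$. For $v$ in a set of positive measure, the section $\{\zeta:(\zeta,v)\in\Gamma\}$ has positive length. Fix such a $v$ and any $w\in W_2$. The holomorphic function $\zeta\mapsto H(Z(\zeta,w,v),v)$ is bounded on $W_1\cap\DD$, by the Cauchy estimates in $w$. Its radial limits vanish on that section, so it is identically zero. By real analyticity the same holds for all $v\in W_3$.

We may therefore replace $\bar v$ in the formula for $Z(\zeta,w,v)$ by an independent variable $\tilde v$ close to $0$, and $H$ still vanishes. The map $(\zeta,w,v,\tilde v)\mapsto(Z,v)$ is locally biholomorphic at $v=\tilde v=0$, since $\zeta\neq0$. So $H$ vanishes on an open set, hence on $(V\cap\cS)\times\CC$. The multiples of the matrices $Y_v$ are dense in $\{\det Y=0\}$, and (i) follows.

(ii) Suppose that $\rank f'\le1$ everywhere. Assume first that $f_{\zeta,v}$ is nonconstant for some $(\zeta,v)\in\Gamma$. Choose $w_0$ with $f_{\zeta,v}(w_0)\in\partial D$ at which some component $(f_{\zeta,v})_j$ has nonzero derivative. By Hurwitz's theorem and the implicit function theorem, for $t$ close to $1$ the equation
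$$f_j(Z(t\zeta,w,v))=(f_{\zeta,v})_j(w_0)$$
has a simple root $w(t)$, which is smooth in $t$ and tends to $w_0$. Along the path $t\mapsto Z(t\zeta,w(t),v)$ the function $f_j$ is constant and $df_j\ne0$. By the rank assumption, $f$ is constant along this path. Its value must be $f_{\zeta,v}(w_0)\in\partial D$, which is impossible.

So $f_{\zeta,v}$ is constant for all $(\zeta,v)\in\Gamma$. By (i), applied to the coordinates of $X$, we have $f'(Z)Y=0$ whenever $\det Y=0$. Such $Y$ span the space of symmetric matrices. Hence $f$ is a constant in $D$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bd}]
Let $E\subset\partial_1\PP$ be the set from $(B_1)$ and put $f=F\circ\Pi$. Take any subset of $\Pi^{-1}(E)$ of positive measure. A linear change $Z\mapsto WZW^T$, with $W$ unitary, brings one of its density points to the form $Z_0$. This change preserves $\cS$ and the cone $\{\det Y=0\}$. By Fubini's theorem, the pairs $(\zeta,v)$ for which the disc $w\mapsto Z(\zeta,w,v)$ meets the chosen subset contain a set $\Gamma$ of positive measure. So Lemma~\ref{lem:fatou} is available for every such subset.

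Step 1. We show that almost all the limits of $F$ on $E$ lie in $\partial_1\PP$. Otherwise $G=(f_2,f_3)$ has limits in $\partial\GG_2$ on a set of positive measure. By Lemmas~\ref{lem:discs}(ii) and~\ref{lem:fatou}(i), the quadratic form $Y\mapsto Q^0(G(Z);G'(Z)Y)$ vanishes on the cone $\{\det Y=0\}$. So it is a multiple of $\det Y$. Its rank is at most $2$, hence it is zero. As $Q^0$ is not the zero form at any point, $\rank G'\le1$ everywhere. This contradicts Lemma~\ref{lem:fatou}(ii) with $D=\GG_2$.

From now on we assume that all the limits on $E$ lie in $\partial_1\PP$. In particular $f_1\not\equiv0$.

Step 2. By Lemmas~\ref{lem:discs}(i) and~\ref{lem:fatou}(i),
$$Q(f(Z);f'(Z)Y)=\mu(Z)\det Y$$
for a holomorphic function $\mu$. If $\mu\equiv0$, then wherever $f_1\ne0$ the range of $f'$ is totally isotropic for a nondegenerate form on $\CC^3$. This gives $\rank f'\le1$ everywhere, contrary to Lemma~\ref{lem:fatou}(ii) with $D=\PP$.

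So $\mu f_1\ne0$ at some point. By \eqref{eq:Q}, near this point $\Pi^{-1}\circ f$ is biholomorphic and its derivative preserves the cone $\{\det Y=0\}$. By Liouville's theorem it is the restriction of a projective automorphism $g$ of $\cQ$. The identity principle gives $F=\Pi\circ g\circ\Pi^{-1}$ on $\Omega$, in the sense of rational maps. We use the same letter $g$ for a linear lift to $\CC^5$.

Step 3. We prove that $g$ multiplies the form $\rho$ by a positive constant and that $g(\cS)=\cS$. The map $g$ sends $\Pi^{-1}(E)$ into $\Pi^{-1}(\partial_1\PP)\subset\partial\cS$. By real analyticity, $\rho(g\hat Z,g\hat Z)$ vanishes on $\partial\cS$ near a density point $Z_1$ of $\Pi^{-1}(E)$. There it is a real analytic multiple of the defining function $\rho(\hat Z,\hat Z)$.

Polarizing, we see that for $Z'$ near $Z_1$ the linear form $\rho(g\,\cdot,g\hat Z')$ vanishes on an open piece of the hyperplane section $\cQ\cap\{\rho(\cdot,\hat Z')=0\}$. Hence it is proportional to $\rho(\cdot,\hat Z')$. So every such $\hat Z'$ is an eigenvector of the operator $S$ defined by $\rho(g\,\cdot,g\,\cdot)=\rho(\cdot,S\,\cdot)$. An open piece of $\cQ$ is not covered by finitely many proper subspaces, so $S$ is a real scalar. It is positive because $\rho$ has signature $(2,3)$.

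On $\cQ$ we have $\rho\le(|T|-|P|)^2$. So $\cQ\cap\{\rho>0\}$ has two components: $\cS$, where $|P|<|T|$, and its image under the interchange of $T$ and $P$. Since $|P|<|T|$ at $g(Z_1)$, we get $g(\cS)=\cS$. This proves the first assertion of the theorem.

Step 4. We show that $F\in\cG$ provided that $g$ preserves the line
$$\ell=\{T=C=P=0\}.$$
In this case $g$ fixes or interchanges the two points of $\ell\cap\cQ$. It also preserves the $\rho$-orthogonal plane $\{A=B=0\}$. This plane meets $\cQ$ in the conic parametrized by $[1:0:0:\lambda:\lambda^2]$, on which $g$ acts by a linear fractional map $\nu$. There $\rho=(1-|\lambda|^2)^2$, so $\nu(\TT)=\TT$. A projective map of the plane is determined by its action on the conic. Therefore
$$(F_2,F_3)=(\nu(\lambda_1)+\nu(\lambda_2),\nu(\lambda_1)\nu(\lambda_2)).$$
Since $F(\Omega)\subset\PP$, we have $\nu\in\Aut(\DD)$. The $T$-component of $g$ is then proportional to $1-\bar bs+\bar b^2p$, where $b=\nu^{-1}(0)$. It follows that $f_{1,\nu}^{-1}\circ F$ is one of the maps
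$$(a,s,p)\mapsto(ka,s,p),\qquad (a,s,p)\mapsto(kd/a,s,p),$$
with a constant $k\ne0$, and that it sends $E$ into $\partial_1\PP$. In the second case \eqref{eq:r} gives $|k|r_-=r_+$ on a subset of $\GG_2$ of positive measure. This is impossible, as $(r_-/r_+)^2$ is real analytic and nonconstant. In the first case $|k|=1$, so $F\in\cG$.

Step 5. Assume (a). Then $(0,2\lambda,\lambda^2)\in\Omega$ for all $\lambda$ in a nonempty open set. The projection $\Pi$ contracts the line
$$\ell_\lambda=\{[1:0:B:\lambda:\lambda^2]:B\in\CC\}\cup\{e\}\subset\cQ$$
to this point. By continuity, the identity $\Pi\circ g=F\circ\Pi$ holds on $\ell_\lambda\setminus\{e,g^{-1}(e)\}$. So $\Pi$ contracts the line $g(\ell_\lambda)$ too, which means that $g^{-1}(e)\in\ell_\lambda$. Distinct lines $\ell_\lambda$ meet only at $e$, hence $g(e)=e$.

Consequently $g$ preserves the tangent hyperplane $\{A=0\}$ of $\cQ$ at $e$. It then fixes the $\rho$-orthogonal point $[0:1:0:0:0]$. So $g(\ell)=\ell$ and Step~4 applies.

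Step 6. Assume (b), and let $E_2\subset\partial_2\PP$ be the set from $(B_2)$. Removing a null set, we may assume that at each $z\in E_2$ the birational map $F$ is holomorphic and that $a$, $F_1$ and $F_2^2-4F_3$ do not vanish. By \eqref{eq:rho}, $\rho(\Pi^{-1}z)<0$ for $z\in E_2$. By Step~3, $\rho(\Pi^{-1}F(z))<0$ too. So $F(z)\notin\partial_1\PP$, and therefore $(F_2,F_3)(z)\in\partial\GG_2$.

Near a density point of $E_2$ use the coordinates $(a,\lambda_1,\lambda_2)$, in which $\partial_2\PP=\{|\lambda_1|=1\}$. The two roots of $\lambda^2-F_2\lambda+F_3$ are holomorphic there. One of them has modulus $1$ on a subset of $\partial_2\PP$ of positive measure, hence on an open piece. That root is then constant on each complex surface $\{\lambda_1=\lambda\}$, for $\lambda$ in an arc of $\TT$.

Thus, for these $\lambda$, the map $g$ sends an open piece of the section of $\cQ$ by the hyperplane
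$$H_\lambda=\{\lambda^2T-2\lambda C+P=0\}$$
into some $H_{\lambda'}$. It follows that $g(H_\lambda)=H_{\lambda'}$. Any three distinct hyperplanes of this family intersect in $\ell$. So $g(\ell)=\ell$, and Step~4 completes the proof.
\end{proof}

\begin{corollary}\label{cor:alex}
For $z_0\in\partial\PP$ the following conditions are equivalent:
\begin{enumerate}
\item $z_0$ belongs to the edge $\mathcal E$;
\item whenever $U$ is an open neighborhood of $z_0$, $\Omega\subset\PP$ is a domain containing $U\cap\PP$, and $F:\Omega\to\PP$ is holomorphic with
$$\dist(F(z),\partial\PP)\to0\quad\text{as $z$ tends to any point of }U\cap\partial\PP,$$
the mapping $F$ extends to an automorphism of $\PP$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $z_0\in\mathcal E$, then $U$ meets both $\partial_1\PP$ and $\partial_2\PP$. By Fatou's theorem $F$ satisfies $(B_1)$ and $(B_2)$, and Theorem~\ref{th:bd}(b) applies.

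Let $z_0\in\partial_1\PP$. Take $g(Z)=WZW^T$, where $W$ is a real rotation through a small angle $\theta\ne0$. By Lemma~\ref{lem:lie}, $F=\Pi\circ g\circ\Pi^{-1}$ is biholomorphic near $z_0$, and there it maps $\PP$ into $\PP$ and $\partial\PP$ into $\partial\PP$. Its first component
$$a\cos^2\theta\pm s\sin\theta\cos\theta+\frac da\sin^2\theta$$
is unbounded on $\PP$, so (2) fails.

At the remaining points of $\partial\PP\setminus\mathcal E$ we have $(s,p)\in\partial\GG_2$ and $|a|<r_+$. Then $\lambda_1\ne\lambda_2$, and near $z_0$ the pentablock coincides with $\CC\times\DD^2$ in the coordinates $(a,\lambda_1,\lambda_2)$. A small translation $(a,s,p)\mapsto(a+\epsilon,s,p)$ shows that (2) fails.
\end{proof}

\begin{remark}
The rotations in the last proof show that $(B_1)$ alone does not force $F\in\cG$. Nor can $(B_1)$ be replaced by $(B_2)$, even when $\Omega=\PP$: the retraction $(a,s,p)\mapsto(0,s,p)$ sends all of $\partial\PP\setminus\partial_1\PP$ into $\partial\PP$.
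\end{remark}

\end{document}
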